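\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ADM}{ADM}
\newcommand{\rn}{\mathring\nabla}

\begin{document}

\title{Local Minimality of the ADM Mass via a Scalar Neumann Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of An and Huang that static vacuum metrics near a strictly stable one are strict local minimizers of the ADM mass for their Bartnik boundary data. The linearized constraints are corrected by an explicit tensor built from one function, which solves a perturbed Neumann problem. The same estimate gives local minimality when the scalar curvature is nonnegative and the boundary mean curvature may decrease, without any use of static vacuum extensions.
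\end{abstract}

\maketitle

\section{Introduction}

Passing from a positive second variation to a local minimum is a delicate step for the ADM mass. The second variation vanishes along diffeomorphisms, it is positive only on solutions of the linearized constraints, and it controls a weaker norm than the one in which metrics are close. Choquet-Bruhat and Marsden~\cite{CBM} carried out this step at the Euclidean metric. An and Huang~\cite{AH26} recently did so for static vacuum manifolds with boundary. In this paper, we give a simpler proof of their theorem.

Let $n\ge3$, $\alpha\in(0,1)$, and $q\in(\frac{n-2}2,n-2)$. Let $M$ be a connected $n$-manifold with one asymptotically flat end of rate $q$ and with compact, possibly empty, boundary $\Sigma$. The \emph{Bartnik boundary data} of a metric $g$ are its induced metric $g^\intercal$ and its mean curvature $H_g=\Div_g\nu$, where the unit normal $\nu$ points into $M$. A pair $(g,u)$ with $u-1\in C^{2,\alpha}_{-q}(M)$ is \emph{static vacuum} if
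\[
L_g^*u:=\nabla_g^2u-(\Delta_gu)g-u\Ric_g=0.
\]
In this case $R_g=0$ and $\Delta_gu=0$. With $c_n:=2(n-1)\omega_{n-1}$, the Regge--Teitelboim functional is
\[
\mathcal F(g,u)=\mathcal F_u(g):=c_nm_{\ADM}(g)-\int_MuR_g\,d\mu_g+2\int_\Sigma uH_g\,d\sigma_g.
\]
Let $\mathscr C_g(M)$ be the set of scalar-flat, asymptotically flat metrics with the same Bartnik data as $g$. At a static vacuum pair $(\bar g,\bar u)$, set
\[
T_{\bar g}\mathscr C_{\bar g}(M):=\bigl\{h\in C^{2,\alpha}_{-q}(M):R'(h)=0\text{ in }M,\ h^\intercal=0,\ H'(h)=0\text{ on }\Sigma\bigr\},
\]
where primes denote linearization at $\bar g$. The group $\mathscr D(M)$ of admissible diffeomorphisms and its Lie algebra $\mathcal X(M)$ are recalled in Section~\ref{se:af}. We write
\[
\|h\|_E:=\|\nabla h\|_{L^2(M)},\qquad \|[h]\|_E:=\inf_{X\in\mathcal X(M)}\|h+\mathcal L_X\bar g\|_E.
\]

\begin{Definition}[\cite{AH26}]
A static vacuum triple $(M,\bar g,\bar u)$ is \emph{strictly stable} if, for some $\lambda>0$,
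\[
D^2\mathcal F_{\bar u}|_{\bar g}(h,h)\ge\lambda\|[h]\|_E^2\qquad\text{for all }h\in T_{\bar g}\mathscr C_{\bar g}(M).
\]
\end{Definition}

The main result is the following. Our three theorems are numbered as in~\cite{AH26}.

\begin{Theorem}\label{Th:min}
Let $(M,\bar g,\bar u)$ be strictly stable. There are a $C^{2,\alpha}_{-q}$-neighborhood $\mathcal V$ of $(\bar g,\bar u)$ and a number $\rho>0$ such that
\[
m_{\ADM}(g_1)\ge m_{\ADM}(g)
\]
whenever $(g,u)\in\mathcal V$ is static vacuum, $g_1\in\mathscr C_g(M)$, and $\|g_1-g\|_{C^{2,\alpha}_{-q}}<\rho$. The masses are equal exactly when $\psi^*g_1=g$ for some $\psi\in\mathscr D(M)$.
\end{Theorem}

As in~\cite{AH26}, we put $g_1-g$ in a gauge, correct it to an element of $T_{\bar g}\mathscr C_{\bar g}(M)$, and use Taylor's formula. The difficulty lies in the correction, which must have small energy and must preserve the induced metric. An and Huang obtain it from a coupled elliptic system for a tensor and a function; related solvability results appear in \cite{AJ,HJ}. They check the complementing condition, determine the kernel and cokernel, and deduce the energy estimate from a tensor divergence equation of Bogovski\u{\i} type. We replace all of these steps by the explicit tensor
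\begin{equation}\label{eq:ansatz}
\phi\,\bar g-\phi_\epsilon\bigl(\bar g-(n-1)V^\flat\otimes V^\flat\bigr).
\end{equation}
Here $V$ extends the unit normal, and $\phi_\epsilon$ is the function $\phi$ stretched away from $\Sigma$ by the factor $1/\epsilon$. The first term is the classical conformal deformation~\cite{FM}, and it turns the linearized constraints into the Neumann Laplacian. The second term restores the induced metric, at the cost of an error that is small up to lower order terms.

We also write $\mathcal F$ as a volume integral of first order. A single bound on its Hessian then controls every error term. In particular, we need neither an explicit second variation formula nor the stability of the nearby metric $g$. The gauge is specified axiomatically in \cite[Definition~2.2]{AH26}; we construct the one we use.

Theorem~\ref{Th:min} is motivated by Bartnik's conjectures that his quasi-local mass is attained and that boundary data have static vacuum extensions~\cite{B89,B02}. The first conjecture fails in general~\cite{AJ}. Perturbative results toward the second were obtained by Miao~\cite{Miao}, Anderson~\cite{An15}, and An and Huang~\cite{AH22,AH24}. Our estimate also shortens the derivation of the extension theorem of \cite{AH26} from~\cite{AH24}.

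\begin{Theorem}\label{Th:ext}
Let $(M,\bar g,\bar u)$ be strictly stable. Let $\hat M$ be either $M$ or an exterior region whose smooth boundary $\hat\Sigma$ lies in the interior of $M$, with $\overline{M\setminus\hat M}$ connected.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The triple $(\hat M,\bar g,\bar u)$ is strictly stable, and so is every static vacuum triple $(\hat M,g,u)$ sufficiently close to it in $C^{2,\alpha}_{-q}$.
\item Suppose that $\partial\hat M$ is connected, $\bar u>0$ on $\hat M$, and $(\bar g,\bar u)$ is of class $C^{3,\alpha}_{-q}$. Then all Bartnik data close to those of $\bar g$ in $C^{2,\alpha}\times C^{1,\alpha}$ have a static vacuum extension $(g,u)$ on $\hat M$. Its $C^{2,\alpha}_{-q}$-distance to $(\bar g,\bar u)$ is at most a constant times the distance between the data. It is locally unique up to $\mathscr D(\hat M)$ and can be chosen to depend smoothly on the data.
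\end{enumerate}
\end{Theorem}

The extra derivative in (b) is not listed in~\cite{AH26}. It places $\mathcal L_X\bar g$ in $C^{2,\alpha}_{-q}$, as the kernel condition of \cite{AH24} presupposes, and we use it nowhere else. Euclidean space is strictly stable~\cite{CBM}, so by (a) our theorems apply to Euclidean exterior regions.

Finally, the estimate behind Theorem~\ref{Th:min} covers the larger class of competitors in the definition of Bartnik mass.

\begin{Theorem}\label{Th:local}
Let $(M,\bar g,\bar u)$ be strictly stable with $\bar u>0$. Then Theorem~\ref{Th:min} remains true when the condition $g_1\in\mathscr C_g(M)$ is weakened to
\[
R_{g_1}\ge0,\qquad R_{g_1}\in L^1(M),\qquad g_1^\intercal=g^\intercal,\qquad H_{g_1}\le H_g.
\]
\end{Theorem}

In \cite{AH26} this is proved for $g=\bar g$ and connected $\Sigma$, using a conformal change and a path of static vacuum extensions. Here it follows from the Cauchy--Schwarz inequality.

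\subsection*{Organization of the paper}
Section~\ref{se:prelim} fixes the gauge and bounds the Hessian of $\mathcal F$. Section~\ref{se:min} derives Theorems~\ref{Th:min} and~\ref{Th:local} from a correction theorem, which is proved in Section~\ref{se:corr}. Section~\ref{se:ext} proves Theorem~\ref{Th:ext} and is not needed for the other two theorems.

\section{Preliminaries}\label{se:prelim}

Unless another metric is indicated, operators and integrals refer to $\bar g$. Positive constants $c,C$ depend only on the background.

\subsection{Weighted spaces and diffeomorphisms}\label{se:af}

Fix a smooth metric $g_{\mathbb E}$ that is Euclidean in the asymptotic chart, and a smooth positive function $r$ equal to $|x|$ there. A metric $g$ is asymptotically flat if $g-g_{\mathbb E}\in C^{2,\alpha}_{-q}$. As usual, $C^{k,\alpha}_s$ is the weighted H\"older space of growth $r^s$. The space $W^{k,2}_s$ has norm $\sum_{j\le k}\|r^{j-s-n/2}\nabla^jf\|_{L^2}$, and $L^2_s:=W^{0,2}_s$. Because $2q>n-2$, tensors $f\in C^1_{-q}$ have finite energy. The Hardy inequality \cite[Theorem~1.3]{B86} and the trace inequality give
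\begin{equation}\label{eq:hardy}
\|r^{-1}f\|_{L^2(M)}+\|f\|_{L^2(\Sigma)}\le C\|f\|_E.
\end{equation}

The group $\mathscr D(M)$ consists of the $C^{3,\alpha}_{\rm loc}$ diffeomorphisms that fix $\Sigma$ pointwise and differ on the end from a rigid motion $Ox+a$, $O\in SO(n)$, by a term in $C^{3,\alpha}_{1-q}$. It preserves the ADM mass~\cite{B86}. Let $\mathcal Z$ be the space of Euclidean Killing fields on the end, extended smoothly so as to vanish near $\Sigma$. Then
\[
\mathcal X(M)=\{Z+Y:Z\in\mathcal Z,\ Y\in C^{3,\alpha}_{1-q},\ Y|_\Sigma=0\}.
\]
When $n=3$, translations already lie in $C^{3,\alpha}_{1-q}$, and we omit them from $\mathcal Z$ to make the sum direct.

Besides Schauder estimates, we use three standard facts about Laplacians; see \cite{B86,LM,Max}.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} The map $\phi\mapsto(\Delta\phi,\nu\phi)$ is an isomorphism from $C^{2,\alpha}_{-q}(M)$ onto $\mathcal Y:=C^{0,\alpha}_{-2-q}(M)\times C^{1,\alpha}(\Sigma)$.
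\item\label{E2} The Euclidean Laplacian $\Delta_0$ maps $C^{2,\alpha}_s(\mathbb R^n)$ onto $C^{0,\alpha}_{s-2}(\mathbb R^n)$ if $2-n<s<1$ and $s\ne0$.
\item\label{E3} On vector fields vanishing on $\Sigma$, the operator $\Delta+\Ric:W^{2,2}_{1/2}\to L^2_{-3/2}$ is Fredholm.
\end{enumerate}

\subsection{A gauge}\label{se:gauge}

We use a variant of the harmonic and orthogonal gauges of \cite{AH22,AH24}, together with the implicit function theorem as in \cite{Ebin,BM}. Fix $\alpha'\in(0,\alpha)$, and define the Banach space $\mathcal X'$ like $\mathcal X(M)$ but with $Y\in C^{2,\alpha'}_{1-q}$. Let $\beta h:=\Div h-\frac12d\tr h$, regarded as a vector field.

\begin{lemma}\label{le:slice}
There is a closed subspace $\mathcal S$ of the symmetric tensors in $C^{1,\alpha'}_{-q}$ such that $X\mapsto\mathcal L_X\bar g$ maps $\mathcal X'$ onto $C^{1,\alpha'}_{-q}/\mathcal S$ with finite-dimensional kernel, and every $h\in\mathcal S$ satisfies
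\begin{equation}\label{eq:slice}
\beta h\in C^\infty_c,\qquad \|h\|_E\le C\|[h]\|_E.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal W\supset\mathcal X'$ be the space of fields $X=Z+Y$, where $Z\in\mathcal Z$ is a rotation, $Y\in W^{2,2}_{1/2}$, and $Y|_\Sigma=0$. By \ref{E3}, the operator $TX:=\beta(\mathcal L_X\bar g)=\Delta X+\Ric(X)$ is Fredholm from $\mathcal W$ to $L^2_{-3/2}$. Let $\mathcal N$ be its kernel and let $F\subset C_c^\infty$ be a complement to its range. Let $\eta$ be a cutoff function supported in the end and equal to $1$ near infinity.

If $X\in\mathcal W$ and $TX\in C^{0,\alpha'}_{-1-q}$, then $X\in\mathcal X'$. Indeed, Schauder estimates give $Y\in C^{2,\alpha'}_{1/2}$, and hence $\Delta_0(\eta Y)\in C^{0,\alpha'}_{-1-q}$. Since $q\ne1$, \ref{E2} and Liouville's theorem show that $\eta Y$ is a constant plus a term in $C^{2,\alpha'}_{1-q}$. In particular, $\mathcal N\subset\mathcal X'$. Define
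\[
\mathcal S:=\{h:\beta h\in F\text{ and }\nabla h\perp\nabla\mathcal L_X\bar g\text{ in }L^2\text{ for all }X\in\mathcal N\}.
\]
Given $h\in C^{1,\alpha'}_{-q}$, we can solve $\beta h+TX\in F$ with $X\in\mathcal X'$, and then add an element of $\mathcal N$ to $X$ so that $h+\mathcal L_X\bar g\in\mathcal S$. This proves surjectivity. The kernel is contained in $\mathcal N$.

For the estimate, let $X\in\mathcal X'$. On the end,
\[
|\nabla\mathcal L_X\bar g|\le C(|\partial^2Y|+e),\qquad |\Delta_0Y|\le C(|TX|+e),
\]
where $e:=r^{-q}|\partial^2X|+r^{-1-q}|\partial X|+r^{-2-q}|X|$. We have $\|e\|_{L^2}\le C\|X\|_{\mathcal W}$ because $2q>n-2$. The identity $\|\partial^2(\eta Y)\|_{L^2}=\|\Delta_0(\eta Y)\|_{L^2}$ therefore gives
\[
\|\mathcal L_X\bar g\|_E\le C\bigl(\|TX\|_{L^2}+\|X\|_{\mathcal W}\bigr).
\]
Since $T$ is Fredholm and $L^2\subset L^2_{-3/2}$, some $X_0\in\mathcal N$ has $\|X-X_0\|_{\mathcal W}\le C\|TX\|_{L^2}$. Thus $\|\mathcal L_{X-X_0}\bar g\|_E\le C\|TX\|_{L^2}$.

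Now let $h\in\mathcal S$ and $k=h+\mathcal L_X\bar g$. The $F$-component of $\beta k=\beta h+TX$ is $\beta h$, so $\|TX\|_{L^2}\le C\|\beta k\|_{L^2}\le C\|k\|_E$. By orthogonality,
\[
\|h\|_E\le\|h+\mathcal L_{X_0}\bar g\|_E\le\|k\|_E+\|\mathcal L_{X-X_0}\bar g\|_E\le C\|k\|_E.\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:gauge}
If $g$ and $g_1$ are within a sufficiently small distance $\delta$ of $\bar g$ in $C^{2,\alpha}_{-q}$, there is $\psi\in\mathscr D(M)$ such that
\[
\psi^*g_1-g\in\mathcal S,\qquad \|\psi^*g_1-g\|_{C^1_{-q}}\le C\delta,\qquad r\circ\psi\ge r/2.
\]
\end{proposition}

\begin{proof}
For small $X=Z+Y\in\mathcal X'$, let $\psi_X$ be the map $x\mapsto\exp^{g_{\mathbb E}}_xY(x)$ followed by the time-one flow of $Z$. It is a diffeomorphism fixing $\Sigma$, and it has the form $O(x+Y(x))+a$ near infinity.

The map $(X,g_1)\mapsto\psi_X^*g_1-g_{\mathbb E}\in C^{1,\alpha'}_{-q}$ is of class $C^1$. To see this, work in charts and on annuli rescaled to unit size. The derivative of the composition $(f,\psi)\mapsto f\circ\psi$ is $\dot f\circ\psi+(\partial f\circ\psi)\dot\psi$. It is continuous because, for $\psi,\tilde\psi$ bounded in $C^2$, interpolation between $C^0$ and $C^{1,\alpha}$ gives
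\[
\|w\circ\psi-w\circ\tilde\psi\|_{C^{1,\alpha'}}\le C\|w\|_{C^{1,\alpha}}\|\psi-\tilde\psi\|_{C^0}^{(\alpha-\alpha')/(1+\alpha)}.
\]
The $X$-derivative at $(0,\bar g)$ is $X\mapsto\mathcal L_X\bar g$. By Lemma~\ref{le:slice} and the implicit function theorem, we can solve $\psi_X^*g_1-g\in\mathcal S$ with $\|X\|_{\mathcal X'}\le C\delta$. Both stated bounds follow for $\psi=\psi_X$.

In coordinates, the terms of $\beta(\psi^*g_1)$ containing second derivatives of $\psi$ add up to $(g_1)_{ab}\,\partial_k\psi^b\,\bar g^{ij}\partial_i\partial_j\psi^a$. Hence the condition $\beta(\psi^*g_1-g)\in C_c^\infty$ reads
\[
\bar g^{ij}\partial_i\partial_j\psi^a=b^a\in C^{1,\alpha'}_{-1-q},
\]
where $b$ involves at most first derivatives of $\psi$ and of the metrics. Schauder estimates give $\psi-Ox-a\in C^{3,\alpha'}_{1-q}$ on the end, and $C^{3,\alpha'}$ regularity up to $\Sigma$. Then $b\in C^{1,\alpha}_{-1-q}$, and a second application gives $\psi\in\mathscr D(M)$.
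\end{proof}

\subsection{Variations of the functional}

We write $w=(g,u)$ and $\bar w=(\bar g,\bar u)$. If $R_g\notin L^1$, then $\mathcal F$ is defined by combining the mass flux with the scalar curvature integral before passing to the limit~\cite{B05}. The next lemma rests on the classical fact that the mass and mean curvature terms remove the second derivatives from the Einstein--Hilbert action~\cite{RT,York}.

\begin{lemma}\label{le:hess}
The functional $\mathcal F$ extends smoothly to a $C^1_{-q}$-neighborhood of $\bar w$. For $w$ in this neighborhood and $\xi,\zeta\in C^1_{-q}$,
\begin{align*}
|D^2\mathcal F|_{\bar w}(\xi,\zeta)|&\le C\|\xi\|_E\|\zeta\|_E,\\
|D^2\mathcal F|_w(\xi,\zeta)-D^2\mathcal F|_{\bar w}(\xi,\zeta)|&\le C\|w-\bar w\|_{C^1_{-q}}\|\xi\|_E\|\zeta\|_E.
\end{align*}
\end{lemma}

\begin{proof}
Let $\rn$ be the connection of $g_{\mathbb E}$ and set $W^k:=g^{ij}g^{k\ell}(\rn_ig_{j\ell}-\rn_\ell g_{ij})$. Then $R_g=\Div_gW+\rn g*\rn g+\tr_g\Ric_{g_{\mathbb E}}$, where $*$ denotes contractions depending smoothly on $g$. The flux of $uW$ at infinity cancels the mass term, leaving
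\[
\mathcal F=\int_M\bigl(W(u)-u\,\rn g*\rn g-u\tr_g\Ric_{g_{\mathbb E}}\bigr)\,d\mu_g+\int_\Sigma u\bigl(g(W,\nu)+2H_g\bigr)\,d\sigma_g.
\]
Sum over a $g$-orthonormal frame $e_a$ of $\Sigma$. Up to terms without derivatives of $g$,
\[
g(W,\nu)=(\rn_{e_a}g)(e_a,\nu)-(\rn_\nu g)(e_a,e_a),\qquad 2H_g=(\rn_\nu g)(e_a,e_a)-2(\rn_{e_a}g)(e_a,\nu).
\]
The normal derivatives cancel. Take smooth boundary charts $(z,t)$ and a partition of unity. The boundary term becomes a sum of integrals of $f$ and of $f\,\partial_{z^a}g_{ij}$, where $f=u\,b(z,t,g)$ and $b$ is smooth with compact support in $(z,t)$. These are volume integrals:
\[
\int_{t=0}f=-\int_{t>0}\partial_tf,\qquad \int_{t=0}f\,\partial_{z^a}g_{ij}=\int_{t>0}\bigl(\partial_{z^a}f\,\partial_tg_{ij}-\partial_tf\,\partial_{z^a}g_{ij}\bigr).
\]
Thus $\mathcal F(w)=\int_M\mathscr L(x,w,\rn w)\,d\mu_{g_{\mathbb E}}$ with $\mathscr L$ smooth. Near infinity, $\mathscr L$ is a quadratic form in $\partial w$ whose coefficients depend only on $w$. The integrand of $D^2\mathcal F|_w(\xi,\zeta)$ is therefore a bilinear form in $(\rn\xi,r^{-1}\xi)$ and $(\rn\zeta,r^{-1}\zeta)$. Its coefficients are bounded and, in the supremum norm, are Lipschitz functions of $w\in C^1_{-q}$. Now apply \eqref{eq:hardy}.
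\end{proof}

For $h^\intercal=0$, the first variation formula \cite[Proposition~3.7]{AK} states that
\begin{equation}\label{eq:first}
D\mathcal F_u|_g(h)=-\int_M\bigl\langle L_g^*u+\tfrac12uR_gg,h\bigr\rangle_g\,d\mu_g,
\end{equation}
which vanishes at static vacuum pairs. Set
\[
Q:=D^2\mathcal F_{\bar u}|_{\bar g},\qquad \Lambda h:=\bigl(R'(h),-2H'(h)\bigr)\in\mathcal Y.
\]
A pair $(f,\varphi)\in\mathcal Y$ acts on functions $v\in C^{2,\alpha}_{-q}$ by $\int_Mfv+\int_\Sigma\varphi v$. We denote by $\|\cdot\|_*$ the norm dual to $\|v\|_E$. Differentiating $\mathcal F$ in $g$ and $u$ in both orders, and using $R_{\bar g}=0$, we find for $h^\intercal=0$ that
\begin{equation}\label{eq:Lambda}
\Lambda h(v)=-D^2\mathcal F|_{\bar w}\bigl((h,0),(0,v)\bigr)=\int_M\langle h,L^*v\rangle.
\end{equation}
In particular, $\|\Lambda h\|_*\le C\|h\|_E$.

\section{Proof of Theorems~\ref{Th:min} and~\ref{Th:local}}\label{se:min}

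The following theorem takes the place of the decomposition in \cite[Theorem~3.1]{AH26}. We need it only at $\bar g$, and we prove it in Section~\ref{se:corr}.

\begin{theorem}\label{th:corr}
For every $h\in C^{2,\alpha}_{-q}$ with $h^\intercal=0$, there is a tensor $k$ such that
\[
h-k\in T_{\bar g}\mathscr C_{\bar g}(M),\qquad \|k\|_E\le C\|\Lambda h\|_*.
\]
\end{theorem}

\begin{corollary}
If $(M,\bar g,\bar u)$ is strictly stable, then every $h\in C^{2,\alpha}_{-q}$ with $h^\intercal=0$ satisfies
\begin{equation}\label{eq:pen}
Q(h,h)\ge\lambda\|[h]\|_E^2-C\|h\|_E\|\Lambda h\|_*.
\end{equation}
\end{corollary}

\begin{proof}
Apply strict stability to $h-k$. Since $\|k\|_E\le C\|h\|_E$, replacing $h-k$ by $h$ changes each side by at most $C\|h\|_E\|k\|_E$.
\end{proof}

Both theorems follow from one inequality. As in the scalar curvature rigidity argument of Brendle and Marques~\cite{BM}, we keep the changes in scalar and mean curvature as a separate term.

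\begin{proposition}\label{pr:main}
Let $(M,\bar g,\bar u)$ be strictly stable and let $\delta$ be sufficiently small. Suppose that $(g,u)$ is static vacuum, $g_1^\intercal=g^\intercal$, $R_{g_1}\in L^1$, and $g,g_1,u$ are within $\delta$ of $\bar g,\bar g,\bar u$ in $C^{2,\alpha}_{-q}$. Let $\hat g=\psi^*g_1$ be given by Proposition~\ref{pr:gauge}, and define the signed measure
\[
\kappa:=R_{\hat g}\,d\mu_{\hat g}+2(H_g-H_{\hat g})\,d\sigma_g.
\]
Then
\begin{equation}\label{eq:main}
c_n\bigl(m_{\ADM}(g_1)-m_{\ADM}(g)\bigr)\ge c\|\hat g-g\|_E^2+\int u\,d\kappa-C\delta|\kappa|(M).
\end{equation}
\end{proposition}

\begin{proof}
Set $h:=\hat g-g$ and $g_s:=g+sh$. Then $h^\intercal=0$, and the pairs $(g_s,u)$ are within $C\delta$ of $\bar w$ in $C^1_{-q}$. By the definition of $\mathcal F$, for every $v\in C^{2,\alpha}_{-q}$,
\begin{equation}\label{eq:diff}
\mathcal F(\hat g,u+v)-\mathcal F(g,u+v)=c_n\bigl(m_{\ADM}(g_1)-m_{\ADM}(g)\bigr)-\int(u+v)\,d\kappa.
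\end{equation}
Differentiating in $v$ gives
\[
\int v\,d\kappa=-\int_0^1D^2\mathcal F|_{(g_s,u)}\bigl((h,0),(0,v)\bigr)\,ds.
\]
By \eqref{eq:Lambda} and Lemma~\ref{le:hess}, the right side differs from $\Lambda h(v)$ by at most $C\delta\|h\|_E\|v\|_E$. For the left side, note that $|R_{\hat g}|=|R_{g_1}\circ\psi|\le C\delta r^{-2}$ and $|H_g-H_{\hat g}|=|H_g-H_{g_1}|\le C\delta$. The Cauchy--Schwarz inequality and \eqref{eq:hardy} then give
\[
\Bigl(\int v\,d\kappa\Bigr)^2\le|\kappa|(M)\int v^2\,d|\kappa|\le C\delta|\kappa|(M)\|v\|_E^2.
\]
Consequently,
\begin{equation}\label{eq:defect}
\|\Lambda h\|_*\le C\delta\|h\|_E+C\bigl(\delta|\kappa|(M)\bigr)^{1/2}.
\end{equation}

The first variation of $\mathcal F_u$ at $g$ vanishes on $h$. We use Taylor's formula and Lemma~\ref{le:hess}, followed by \eqref{eq:pen}, \eqref{eq:slice}, and \eqref{eq:defect}:
\begin{align*}
\mathcal F_u(\hat g)-\mathcal F_u(g)&=\int_0^1(1-s)D^2\mathcal F_u|_{g_s}(h,h)\,ds\ge\tfrac12Q(h,h)-C\delta\|h\|_E^2\\
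&\ge(2c-C\delta)\|h\|_E^2-C\bigl(\delta|\kappa|(M)\bigr)^{1/2}\|h\|_E.
\end{align*}
For small $\delta$, Young's inequality and \eqref{eq:diff} with $v=0$ yield \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Th:min} and~\ref{Th:local}]
Let $\mathcal V$ be the ball of radius $\rho=\delta/2$ about $(\bar g,\bar u)$. In Theorem~\ref{Th:min}, $\kappa=0$. In Theorem~\ref{Th:local}, $\kappa\ge0$, and we choose $\delta$ so small that $u\ge\frac12\inf\bar u\ge C\delta$. In both cases \eqref{eq:main} gives
\[
c_n\bigl(m_{\ADM}(g_1)-m_{\ADM}(g)\bigr)\ge c\|\psi^*g_1-g\|_E^2.
\]
Equal masses thus force $\psi^*g_1=g$. The converse is the invariance of the mass under $\mathscr D(M)$.
\end{proof}

\section{Scalar curvature deformation and a Neumann problem}\label{se:corr}

We now prove Theorem~\ref{th:corr} using the tensor \eqref{eq:ansatz}. The only property of the background that enters is $R_{\bar g}=0$.

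Let $V$ be the normalized gradient of a smooth defining function of $\Sigma$. It is a $C^{2,\alpha}$ unit vector field near $\Sigma$ with $V|_\Sigma=\nu$. Its flow gives $C^{2,\alpha}$ coordinates $(z,t)$ on a collar $U=\Sigma\times[0,t_0]$ in which $V=\partial_t$. Fix a smooth function $\chi(t)$ equal to $1$ near $0$ and to $0$ near $t_0$. For $0<\epsilon<1$ and $\phi\in C^{2,\alpha}_{-q}$, define
\[
\phi_\epsilon(z,t):=\chi(t)\phi(z,\epsilon t),\qquad \Theta:=\bar g-(n-1)V^\flat\otimes V^\flat,\qquad S\phi:=\frac{\phi\bar g-\phi_\epsilon\Theta}{n-1}.
\]
If $\Sigma$ is empty, take $U=\emptyset$ and $\phi_\epsilon=0$. On $\Sigma$ we have $\phi_\epsilon=\phi$ and $\Theta^\intercal=\bar g^\intercal$. Therefore
\[
S\phi\in C^{2,\alpha}_{-q},\qquad (S\phi)^\intercal=0,\qquad \|S\phi\|_E\le C_\epsilon\|\phi\|_E.
\]

\begin{lemma}\label{le:neumann}
For sufficiently small $\epsilon$, the operator $\Lambda S:C^{2,\alpha}_{-q}\to\mathcal Y$ is Fredholm of index zero, and
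\begin{equation}\label{eq:garding}
(\Lambda S\phi)(\phi)\ge\tfrac12\|\phi\|_E^2-C_\epsilon\|\phi\|_{L^2(U)}^2.
\end{equation}
\end{lemma}

\begin{proof}
The tensor $\Theta$ is chosen so that the Laplacian drops out of its pairing with $L^*v$:
\[
\langle\bar g,L^*v\rangle=-(n-1)\Delta v,\qquad \langle\Theta,L^*v\rangle=-(n-1)\bigl(\nabla^2v(V,V)-v\Ric(V,V)\bigr).
\]
The last expression is familiar from the equation that static potentials satisfy along geodesics~\cite{FM}. Insert these formulas in \eqref{eq:Lambda} and integrate by parts once. The boundary terms $\int_\Sigma\phi\,\nu v$ and $-\int_\Sigma\phi_\epsilon\nu v$ cancel. With $B:=(\Div V)V+\nabla_VV$, we obtain
\begin{equation}\label{eq:form}
(\Lambda S\phi)(v)=\int_M\langle\nabla\phi,\nabla v\rangle-\int_U\partial_t\phi_\epsilon\,\partial_tv-\int_U\phi_\epsilon\bigl(B(v)+v\Ric(V,V)\bigr).
\end{equation}
Now $\partial_t\phi_\epsilon=\epsilon\chi\,(\partial_t\phi)(z,\epsilon t)+\chi'\phi(z,\epsilon t)$. The substitution $t\mapsto\epsilon t$ shows that
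\[
\|\partial_t\phi_\epsilon\|_{L^2(U)}\le C\sqrt\epsilon\,\|\phi\|_E+C_\epsilon\|\phi\|_{L^2(U)},\qquad \|\phi_\epsilon\|_{L^2(U)}\le C_\epsilon\|\phi\|_{L^2(U)},
\]
with $C$ independent of $\epsilon$. Taking $v=\phi$ in \eqref{eq:form} proves \eqref{eq:garding}.

Moving the remaining derivatives off $v$ in \eqref{eq:form} gives
\[
\Lambda S\phi=\Bigl(-\Delta\phi+\epsilon^2\chi\,(\partial_t^2\phi)(z,\epsilon t),\ -(1-\epsilon)\nu\phi\Bigr)+K\phi.
\]
The interior part of $K\phi$ involves only $\phi$ and $\nabla\phi$ on $U$, with $C^{0,\alpha}$ coefficients, and its boundary part is $\langle B,\nu\rangle\phi$. Thus $K$ is compact. Composition with $(z,t)\mapsto(z,\epsilon t)$ is bounded on $C^{0,\alpha}(U)$ uniformly in $\epsilon$. Hence $\Lambda S-K$ is within $C\epsilon$, in operator norm, of the isomorphism $-(\Delta,\nu)$ from \ref{E1}, and is invertible for small $\epsilon$.
\end{proof}

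We do not need to know whether $\Lambda$ is surjective, because a finite-dimensional defect does not affect the estimate.

\begin{proof}[Proof of Theorem~\ref{th:corr}]
Fix $\epsilon$ as in Lemma~\ref{le:neumann}. Choose an orthonormal basis $e_1,e_2,\dots$ of $L^2(U)$ consisting of smooth functions supported in the interior of $U$. By \eqref{eq:hardy} and Rellich's theorem, the unit ball of $\|\cdot\|_E$ is precompact in $L^2(U)$. So for some $N$ and all $\phi$,
\[
C_\epsilon\sum_{j>N}\Bigl(\int\phi e_j\Bigr)^2\le\tfrac14\|\phi\|_E^2,
\]
where $C_\epsilon$ is the constant in \eqref{eq:garding}. Define the finite-rank operator $P\phi:=\bigl(C_\epsilon\sum_{j\le N}(\int\phi e_j)e_j,\,0\bigr)\in\mathcal Y$. Then
\[
(\Lambda S\phi+P\phi)(\phi)\ge\tfrac14\|\phi\|_E^2.
\]
The operator $\Lambda S+P$ is thus injective and of index zero, and so it is invertible.

Given $h$, solve $\Lambda S\phi+P\phi=\Lambda h$. The last inequality gives $\|\phi\|_E\le4\|\Lambda h\|_*$. Moreover, $P\phi=\Lambda(h-S\phi)$ belongs to the finite-dimensional space
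\[
G:=\operatorname{range}P\cap\{\Lambda k:k\in C^{2,\alpha}_{-q},\ k^\intercal=0\}.
\]
Fix, independently of $h$, a linear map $J:G\to\{k\in C^{2,\alpha}_{-q}:k^\intercal=0\}$ with $\Lambda J=\mathrm{id}$. It is bounded because $\dim G<\infty$. The tensor $k:=S\phi+JP\phi$ satisfies $k^\intercal=0$, $\Lambda k=\Lambda h$, and $\|k\|_E\le C\|\phi\|_E\le C\|\Lambda h\|_*$.
\end{proof}

\section{Exterior regions and static vacuum extensions}\label{se:ext}

This section follows the outline of \cite[Section~5]{AH26}. The simplification is that \eqref{eq:pen} passes to tensors of finite energy, so no mollification across $\hat\Sigma$ is needed.

Let $\mathcal E(M)$ be the completion in $\|\cdot\|_E$ of the smooth, compactly supported symmetric tensors with $h^\intercal=0$; their supports may meet $\Sigma$. It contains every $h\in C^1_{-q}$ with $h^\intercal=0$. By Lemma~\ref{le:hess}, $Q$ and $\Lambda$ extend continuously to $\mathcal E(M)$, and \eqref{eq:pen} remains valid there.

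\begin{lemma}\label{le:inv}
Let $(\bar g,\bar u)$ be static vacuum. If $h\in\mathcal E(M)$, $\Lambda h=0$, and $X\in\mathcal X'$, then adding $\mathcal L_X\bar g$ to $h$ changes none of $\Lambda h$, $Q(h,h)$, and $\|[h]\|_E$.
\end{lemma}

\begin{proof}
By cutting off and smoothing the part $Y$ of $X$, we approximate $\mathcal L_X\bar g$ in energy and may assume $X\in\mathcal X(M)$. The claim about $\|[h]\|_E$ follows. Let $\zeta=(k,v)$ be smooth and compactly supported with $k^\intercal=0$. The invariance of $\mathcal F$ under $\psi_{tX}$ gives $D\mathcal F|_w(\mathcal L_Xw)=0$ for $w=\bar w+s\zeta$. Differentiating in $s$, we get
\[
D^2\mathcal F|_{\bar w}(\mathcal L_X\bar w,\zeta)=-D\mathcal F|_{\bar w}(\mathcal L_X\zeta)=0,
\]
since $(\mathcal L_Xk)^\intercal$ and $X(v)$ vanish on $\Sigma$. By \eqref{eq:Lambda} and density, $\Lambda(\mathcal L_X\bar g)=0$ and $Q(\mathcal L_X\bar g,k)=\Lambda k(X\bar u)$ for all $k\in\mathcal E(M)$. Take $k=h$ and $k=\mathcal L_X\bar g$.
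\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:ext}\,\textup{(a)}]
Suppose that $\hat M\ne M$, and put $\Omega:=\overline{M\setminus\hat M}$. Let $\hat h\in T_{\bar g}\mathscr C_{\bar g}(\hat M)$ and let $t$ be a smooth defining function of $\hat\Sigma$. Along $\hat\Sigma$ we can write $\hat h=dt\otimes\omega+\omega\otimes dt$, with a compactly supported one-form $\omega\in C^{2,\alpha}$. Then $h:=\hat h-\mathcal L_{t\omega^\sharp}\bar g$ vanishes on $\hat\Sigma$, so it is an energy limit of smooth tensors supported in the interior of $\hat M$. Its extension by zero therefore lies in $\mathcal E(M)$ and, by Lemma~\ref{le:inv}, satisfies $\Lambda h=0$ on $M$. Using superscripts for the domain, \eqref{eq:pen} gives
\[
Q^{\hat M}(\hat h,\hat h)=Q^M(h,h)\ge\lambda\bigl(\|[h]\|^M_E\bigr)^2.
\]

To compare the two quotient norms, let $X\in\mathcal X(M)$ and $k:=h+\mathcal L_X\bar g$. On $\Omega$ we have $\mathcal L_X\bar g=k$, and hence $|\nabla^2X|\le C(|\nabla k|+|X|)$. By Rellich's theorem, there is a Killing field $X_0$ on $\Omega$, vanishing on $\Sigma$, with
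\[
\|X-X_0\|_{H^2(\Omega)}\le C\|k\|_{H^1(\Omega)}\le C\|k\|_E.
\]
If $\Sigma\ne\emptyset$, then $X_0=0$ because $\Omega$ is connected. If $\Sigma=\emptyset$, then $\bar u\equiv1$ and $\bar g$ is Ricci flat, hence Euclidean by volume comparison. In that case $X_0$ extends to a global Killing field, which lies in $\mathcal X'$ by \cite[Corollary~3.2]{B86}. Extend $(X-X_0)|_\Omega$ by higher order reflection to a compactly supported $C^{2,\alpha'}$ field $X_1$ with $\|X_1\|_{H^2}\le C\|k\|_E$. The field $X-X_0-X_1$ vanishes on $\hat\Sigma$, so
\[
\|[\hat h]\|_E^{\hat M}\le\|k-\mathcal L_{X_1}\bar g\|_E\le C\|k\|_E.
\]
Taking the infimum over $X$ shows that $(\hat M,\bar g,\bar u)$ is strictly stable.

We now work on $\hat M$. Let $(g,u)$ be static vacuum and $\delta$-close to $\bar w$, and let $h\in T_g\mathscr C_g(\hat M)$. The surjectivity in Lemma~\ref{le:slice} is an open condition, so $h':=h+\mathcal L_Xg\in\mathcal S$ for some $X\in\mathcal X'$. By Lemma~\ref{le:inv} at $(g,u)$, the tensor $h'$ solves the linearized constraints at $g$ weakly. Thus $\|\Lambda h'\|_*\le C\delta\|h'\|_E$ by Lemma~\ref{le:hess}. Together with \eqref{eq:pen} and \eqref{eq:slice}, this yields
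\[
D^2\mathcal F_u|_g(h,h)=D^2\mathcal F_u|_g(h',h')\ge Q(h',h')-C\delta\|h'\|_E^2\ge(c-C\delta)\|h'\|_E^2.
\]
Since $\|h'\|_E$ dominates the quotient norm of $h$ at $g$, the pair $(g,u)$ is strictly stable for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:ext}\,\textup{(b)}]
By \cite[Theorem~3]{AH24}, the conclusion holds if the linearization at $\bar w$ of
\[
(g,u)\mapsto\bigl(\nabla_g^2u-u\Ric_g,\ \Delta_gu,\ g^\intercal,\ H_g\bigr)
\]
has kernel $\{(\mathcal L_X\bar g,X\bar u):X\in\mathcal X(\hat M)\}$ in $C^{2,\alpha}_{-q}(\hat M)$. Let $(h,v)$ belong to the kernel. The first two equations give $\bar uR'(h)=0$, so $h\in T_{\bar g}\mathscr C_{\bar g}(\hat M)$. They also show that the linearization of $L_g^*u+\frac12uR_gg$ vanishes. Differentiating \eqref{eq:first}, we obtain $Q(h,h)=\Lambda h(v)=0$, and hence $\|[h]\|_E=0$ by part (a).

Choose $X\in\mathcal X'$ with $h-\mathcal L_X\bar g\in\mathcal S$. Then \eqref{eq:slice} gives $h=\mathcal L_X\bar g$, and Schauder estimates for $TX=\beta h$ give $X\in\mathcal X(\hat M)$. The function $v-X\bar u$ lies in the kernel of $L^*$ and tends to zero at infinity. Such a function vanishes identically \cite[Appendix~B]{HMM}, so $(h,v)=(\mathcal L_X\bar g,X\bar u)$.
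\end{proof}

\end{document}
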